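\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Characteristic classes of Bergman fans]{Characteristic classes and valuative invariants of Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the characteristic classes of tropical manifolds: every local rule which attaches a tropical cycle of positive dimension to all tropical manifolds of a given dimension is a polynomial in the Chern classes. The proof rests on a cobordism ring of Bergman fans, which we show to be a polynomial ring on the tropical pairs of pants. We also determine all valuative matroid invariants which depend only on the Bergman fan, and all linear combinations of flag numbers of a hyperplane arrangement which depend only on its complement. In both cases these are the linear combinations of the degrees of Chern monomials.
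\end{abstract}

\maketitle
\centerline{MSC(2020): 14T15, 05B35, 52B45, 14C17}

\section{Introduction}

This paper is about the objects that one can attach to the Bergman fan of a matroid without knowing the matroid. Non-isomorphic matroids may have Bergman fans which differ by a unimodular linear map. This happens for parallel connections with different base points, and further isomorphisms not induced by matroid isomorphisms are studied in \cite{sw}. Bergman fans are the local models of tropical manifolds, so only constructions which are compatible with all such maps make sense globally. For realizable matroids they give invariants of the hyperplane complement as an abstract variety.

Several such constructions are known. Zharkov \cite{zh} recovered the Orlik--Solomon algebra from the fan. Mikhalkin \cite{mi} proposed that tropical manifolds should have Chern classes supported on their skeleta. L\'opez de Medrano, Rinc\'on and Shaw constructed these cycles for matroids \cite{lrs1} and proved that they depend only on the fan \cite{lrs2}. Berget, Eur, Spink and Tseng \cite{best} expressed them through tautological classes, and Mannino \cite{ma} studied the resulting Chern numbers.

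In other geometries one also knows that there are no further invariants of a given kind. Examples are the theorem of Gilkey \cite{gi} on natural differential forms, the work of Levitt--Rourke \cite{lr} and Gaifullin \cite{ga} on local formulas for triangulated manifolds, and Kotschick's solution \cite{ko} of Hirzebruch's problem on topologically invariant Chern numbers. To our knowledge, the tropical counterpart has remained open:

\begin{ques}\label{ques}
Which cycles can be attached to all tropical manifolds by a local rule? Which valuative invariants of a matroid depend only on its Bergman fan?
\end{ques}

We answer both parts, with coefficients in an arbitrary abelian group $A$. Section \ref{sec:back} collects what we need about the Chern monomials $c_\mu=c_{\mu_1}c_{\mu_2}\cdots$ of a Bergman fan, and section \ref{sec:pants} computes them for products of tropical pairs of pants. In section \ref{sec:cob} we introduce a cobordism ring of Bergman fans and show that the pairs of pants generate it freely. The main tool is a relation coming from free coextensions, which is available for non-realizable matroids as well. In section \ref{sec:char} we deduce:

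\begin{thmintro}[\bf\ref{thm:char}]
Let $0\le j<d$. Every characteristic class of codimension $j$ on $d$-dimensional tropical manifolds has the form $\sum_{|\mu|=j}a_\mu c_\mu$ with unique coefficients $a_\mu\in A$.
\end{thmintro}

No additivity or polynomiality is assumed here. The balancing condition alone forces the weights to be Chern numbers. Corollary \ref{cor:top} treats the case $j=d$.

Section \ref{sec:val} is devoted to the second part of Question \ref{ques}. The degree of a tropical cycle depends on the coordinates, and isomorphisms of Bergman fans do not preserve it in general. It turns out that they do preserve the degrees of all Chern monomials, and that this accounts for all valuative invariants of the fan.

\begin{thmintro}[\bf\ref{thm:val}]
A valuative function on loopless matroids of rank $d+1$ depends only on the isomorphism class of the Bergman fan if and only if it is a linear combination of the numbers $\deg c_\mu$ with $|\mu|\le d$.
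\end{thmintro}

In section \ref{sec:flag} we apply this to hyperplane arrangements in $\mathbb P^d$ over any field. Theorem \ref{thm:flag} shows that a linear combination of the $2^d$ flag numbers of the intersection lattice is an invariant of the complement precisely if it is a linear combination of the $\deg c_\mu$. The integer-valued invariants of this kind form a group of rank $p(0)+\dots+p(d)$, where $p$ is the partition function.

\medskip
{\bf Notation:} Matroids are loopless and of positive rank unless stated otherwise, and parallel elements are allowed. We write $\Lambda=\bigoplus_j\Lambda_j$ for the ring of symmetric functions over $\Z$ in variables $y_1,y_2,\dotsc$. The monomial symmetric functions $m_\mu$ form a basis of $\Lambda$, and $\Lambda$ is the polynomial ring on the complete symmetric functions $h_1,h_2,\dotsc$. We put $H_a=1+h_1+\dots+h_a$. For a partition $\lambda$ we put $h_\lambda=\prod_i h_{\lambda_i}$ and $H_\lambda=\prod_iH_{\lambda_i}$.

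\section{Matroids, Bergman fans and Chern classes}\label{sec:back}

Let $M$ be a matroid of rank $d+1$ on $E$. Its Bergman fan $B(M)\subset\R^E/\R\one$ consists of the points $x$ for which $\min_{i\in C}x_i$ is attained at least twice for every circuit $C$. It is the union of the cones spanned by the indicator vectors $v_{F_1},\dotsc,v_{F_k}$ of the flags of flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{k+1}=E$. We regard $B(M)$ as a subset of a vector space with a lattice, without a preferred fan structure.

\begin{defi}
An isomorphism between two such subsets is a linear isomorphism of their linear spans which identifies the lattices and maps one subset onto the other. A Bergman fan is a subset isomorphic to some $B(M)$. It is called degenerate if it is invariant under translation by a line.
\end{defi}

We use the following standard facts, see \cite{ak,fs,sw}.
\begin{enumerate}
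\item[(B1)] If $P$ is a parallel connection of $M$ and $M'$, then restriction of coordinates gives $B(P)\cong B(M)\times B(M')$. In particular, adding a parallel element does not change the fan. Moreover $B(M\oplus M')\cong B(M)\times B(M')\times\R$.
\item[(B2)] The fan $B(M)$ is degenerate if and only if $M$ is disconnected.
\item[(B3)] If $x$ lies in the relative interior of the cone of a flag $(F_i)$, then the tangent cone $\Star_xB(M)$ is the Bergman fan of $\bigoplus_i (M|F_{i+1})/F_i$.
\end{enumerate}

Let $\tau$ be a cone of a rational fan structure on a Bergman fan $\Sigma$, and let $x$ be in its relative interior. We denote by $\Sigma_\tau$ the quotient of $\Star_x\Sigma$ by the span of $\tau$. By (B1)--(B3) it is a Bergman fan, and $\Star_x\Sigma\cong\Sigma_\tau\times\R^{\dim\tau}$. For the ray $\rho$ through $v_F$ we get
\begin{equation}\label{eq:ray}
B(M)_\rho\cong B(M|F)\times B(M/F).
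\end{equation}
If $x$ lies in the relative interior of a cone of larger dimension in some other fan structure, then $\Sigma_\tau$ is degenerate.

For a Bergman fan $\Sigma$ of dimension $d$ put
\[
\beta(\Sigma)=\sum_{p}(-1)^{d-p}\dim\Big(\sum_\sigma{\textstyle\bigwedge^p}\,\mathrm{span}(\sigma)\Big),
\]
where $\sigma$ runs through the cones of any fan structure. This number is invariant under isomorphisms, multiplicative on products, and zero on degenerate fans. By \cite{zh} the dimensions on the right are the Betti numbers of the projective Orlik--Solomon algebra, so $\beta(B(M))$ is the beta invariant of $M$.

\begin{defi}[\cite{lrs1,lrs2}]
The Chern class $c_j(\Sigma)$ is the weighted fan which gives the weight $\beta(\Sigma_\tau)$ to every cone $\tau$ of codimension $j$ in $\Sigma$.
\end{defi}

This does not depend on the fan structure. We have dropped the sign $(-1)^j$ used in \cite{lrs1}, so that $c_j$ corresponds to the logarithmic cotangent bundle of a hyperplane complement.

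For a vector space $V$ with a lattice, let $\cT(V)$ be the ring of tropical fan cycles in $V$ under stable intersection \cite[Section 3.6]{ms}. It is the direct limit of the Chow rings of the smooth projective toric varieties with fan in $V$ \cite{fus}. Stable intersection commutes with taking tangent cones.

A function $f$ on the matroids of rank $d+1$ on $E$ is called \emph{valuative} if its extension by zero to matroids with loops satisfies all integral linear relations between the indicator functions of the base polytopes. We need the following properties of tautological classes.

\begin{thm}[{\cite[Theorem C and Proposition 5.6]{best}}]\label{thm:best}
Fix $i\in E$. Let $\gamma_j(M)\in\cT(\R^E/\R\one)$ be the class of the piecewise polynomial whose value at $x$ is the $j$-th elementary symmetric function of the numbers $x_b-x_i$, where $b$ runs through a basis of $M$ of maximal $x$-weight. Then
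\[\gamma_j(M)\cdot B(M)=c_j(B(M)).\]
Moreover, $M\mapsto\gamma_{\mu_1}(M)\gamma_{\mu_2}(M)\cdots B(M)$ is valuative for every partition $\mu$.
\end{thm}

Let us call $\gamma_0=1,\gamma_1,\gamma_2,\dotsc\in\cT(V)$ a \emph{system of lifts} for a Bergman fan $\Sigma\subset V$ if $\gamma_j$ has codimension $j$ and $\gamma_j\cdot\Sigma=c_j(\Sigma)$ for all $j$. We define the \emph{Chern monomials} and their generating function by
\[
c_\mu(\Sigma)=\gamma_{\mu_1}\gamma_{\mu_2}\cdots\Sigma,\qquad
C(\Sigma)=\sum_\mu c_\mu(\Sigma)\,m_\mu=\prod_k\Big(\sum_j\gamma_jy_k^j\Big)\cdot\Sigma .
\]
For $|\mu|=\dim\Sigma$ the cycle $c_\mu(\Sigma)$ is a multiple of the origin. Its multiplicity is called a \emph{Chern number}.

\begin{lemma}\label{lem:chern}
The cycles $c_\mu(\Sigma)$ are defined for every Bergman fan and are independent of the lifts. They are compatible with isomorphisms, and
\[
c_\mu(\Star_x\Sigma)=\Star_xc_\mu(\Sigma),\qquad C(\Sigma\times\Sigma')=C(\Sigma)\times C(\Sigma'),\qquad C(\R)=\R .
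\]
\end{lemma}

\begin{proof}
Since $\cT(V)$ is commutative, we can replace the factors $\gamma_{\mu_i}$ by other lifts one at a time without changing their product with $\Sigma$. Let $W$ be the span of $\Sigma$. Lifts in $V$ restrict to lifts in $W$, and lifts in $W$ pull back to lifts in $V$ along a lattice projection $V\to W$. Neither operation changes $c_\mu(\Sigma)$. This gives the compatibility with isomorphisms, and with Theorem \ref{thm:best} it gives the existence of lifts.

By its definition, $c_j$ commutes with tangent cones. Hence the $\Star_x\gamma_j$ are lifts for $\Star_x\Sigma$. As $\beta$ is multiplicative, the classes $\sum_{a+b=j}\gamma_a\times\gamma'_b$ are lifts for $\Sigma\times\Sigma'$. For $\R$ we may take $\gamma_1=0$. The three formulas follow.
\end{proof}

Let $\alpha\in\cT(\R^E/\R\one)$ be the standard tropical hyperplane. The degree of a $k$-dimensional cycle $Z$ is the multiplicity of $\alpha^k\cdot Z$. Every $B(M)$ has degree one. We put
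\[
X_M=\sum_{|\mu|\le d}\deg c_\mu(B(M))\,m_\mu\ \in\ \Lambda_{\le d}.
\]
By Theorem \ref{thm:best}, the function $M\mapsto X_M$ is valuative. At this point we do not know that it depends only on the fan, since $\alpha$ depends on the coordinates.

\section{Pairs of pants}\label{sec:pants}

The basic examples are the tropical pairs of pants $P_a=B(U_{a+1,a+2})$, the Bergman fans of circuits. We put $P_\lambda=\prod_iP_{\lambda_i}$.

The fan $P_a$ is the standard tropical hyperplane $\eta$ of its ambient space. In its coarsest fan structure, a cone $\tau$ of codimension $j$ has $(P_a)_\tau\cong P_j$, and $\beta(P_j)=1$. So $c_j(P_a)$ is the skeleton of codimension $j$ with all weights equal to one, which is $\eta^j\cdot P_a$. Since $\prod_k(1-\eta y_k)^{-1}=\sum_mh_m\eta^m$, we obtain
\begin{equation}\label{eq:pants}
C(P_a)=\sum_{m=0}^a h_m\;\eta^m\cdot P_a .
\end{equation}

\begin{defi}
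A circuit forest is a matroid built from coloops and circuits $U_{a+1,a+2}$ with $a\geq0$ by direct sums and parallel connections. Its type is the partition formed by the positive numbers $a$ which occur.
\end{defi}

Each circuit raises the nullity by one. Hence the types of circuit forests of rank $d+1$ on $n$ elements are the partitions $\lambda$ with $|\lambda|\le d$ and at most $n-d-1$ parts.

\begin{lemma}\label{lem:forest}
A circuit forest $M$ of rank $d+1$ and type $\lambda$ satisfies $B(M)\cong\R^{d-|\lambda|}\times P_\lambda$ and $X_M=H_\lambda$.
\end{lemma}

\begin{proof}
The first claim follows from (B1). The projection to the factor $P_{\lambda_i}$ restricts the coordinates to the corresponding circuit $C_i$. The pullback $\eta_i$ of the hyperplane $\eta$ is therefore the Bergman fan of the matroid on $E$ whose only circuit is $C_i$. Lemma \ref{lem:chern} and \eqref{eq:pants} give
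\[
C(B(M))=\sum_{0\le k_i\le\lambda_i}\ \prod_ih_{k_i}\ \prod_i\eta_i^{k_i}\cdot B(M).
\]
Each cycle $\prod_i\eta_i^{k_i}\cdot B(M)$ in this sum is a product of skeleta, so it is not zero. A non-zero stable intersection of Bergman fans of matroids on $E$ is again the Bergman fan of a matroid on $E$ \cite{sp,ha}. Thus all these cycles have degree one.
\end{proof}

The functions $H_\lambda$ with $|\lambda|\le d$ form a basis of $\Lambda_{\le d}$, because $H_\lambda$ has leading term $h_\lambda$. Therefore every $X_M$ is a unique integral combination of them.

\begin{example}
Let $M$ be the graphic matroid of $K_4$. The curve $c_1$ consists of the rays of the six edges and the four triangles. Their sum is $3\cdot\one$, so $\deg c_1=3$. The Chern numbers $c_2=2$ and $c_1^2=5$ are the logarithmic Chern numbers of $M_{0,5}$. Hence
\[X_M=1+3m_1+2m_2+5m_{11}=3H_1^2-H_2-2H_1+1 .\]
\end{example}

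\section{The cobordism ring of Bergman fans}\label{sec:cob}

We now turn the balancing condition into a set of relations. The construction is modeled on Gaifullin's complex of links of triangulated spheres \cite{ga}, and the relations are tropical relatives of the double point relations of Levine and Pandharipande \cite{lp}.

\begin{defi}\label{def:omega}
Let $\Omega_j$ be the abelian group generated by the isomorphism classes $[\Sigma]$ of Bergman fans of dimension $j$, subject to the following relations.
\begin{enumerate}
\item $[\Sigma]=0$ if $\Sigma$ is degenerate.
\item $\sum_\rho\ell(u_\rho)[\Theta_\rho]=0$ for every Bergman fan $\Theta$ of dimension $j+1$ and every integral linear form $\ell$. Here $\rho$ runs through the rays of a rational fan structure on $\Theta$, and $u_\rho$ is the primitive generator of $\rho$.
\end{enumerate}
\end{defi}

By (1), the sum in (2) does not depend on the fan structure. Multiplying (2) by a Bergman fan $\Sigma$ gives the relation for $\Theta\times\Sigma$ and the pullback of $\ell$, since this pullback vanishes on the rays of $\Sigma$. So the cartesian product makes $\Omega=\bigoplus_j\Omega_j$ into a graded ring. We write $[M]$ for $[B(M)]$.

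\begin{lemma}\label{lem:ch}
There is a homomorphism of graded rings
\[\ch\colon\Omega\to\Lambda,\qquad[\Sigma]\mapsto\sum_{|\mu|=\dim\Sigma}c_\mu(\Sigma)\,m_\mu,\]
and $\ch[P_a]=h_a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chern} this expression is multiplicative and vanishes on degenerate fans. Let $\dim\Theta=j+1$ and $|\mu|=j$. By the same lemma, the curve $c_\mu(\Theta)$ has weight $c_\mu(\Theta_\rho)$ on each ray $\rho$. This curve is balanced, which is relation (2). The value on $P_a$ is read off from \eqref{eq:pants}.
\end{proof}

Let $M$ be a matroid on $E$, possibly with loops or of rank zero. Its free coextension $M^+$ is the dual of the free extension of $M^\ast$ by a new element $e$. It is loopless, and for $S\subseteq E$ we have
\begin{equation}\label{eq:rank}
\rk_{M^+}(S\cup e)=\rk_M(S)+1,\qquad \rk_{M^+}(S)=\min(\rk_M(S)+1,|S|).
\end{equation}

\begin{lemma}\label{lem:coext}
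Let $M$ be a loopless matroid and $i\in E$. Then
\[
[(M/i)^+]=[M]+\sum_{F}\,[(M|F)^+]\,[M/F]
\]
holds in $\Omega$, where $F$ runs through the non-empty flats of $M$ not containing $i$.
\end{lemma}

\begin{proof}
Put $N=M^+$. We apply relation (2) to $\Theta=B(N)$ and $\ell=x_e-x_i$. By \eqref{eq:ray}, a flat $G$ of $N$ contributes $\ell(v_G)[N|G][N/G]$.

The flats with $\ell(v_G)=1$ are the sets $G=F\cup e$, where $F$ is a flat of $M$ not containing $i$. By \eqref{eq:rank} we have $N|G=(M|F)^+$ and $N/G=M/F$. The flat $F=\emptyset$ contributes $[M]$.

A flat with $\ell(v_G)=-1$ contains $i$ but not $e$. By \eqref{eq:rank}, a set which is dependent in $M$ has $e$ in its closure. Hence $G$ is independent in $M$ and in $N$. If $|G|\ge2$, then $N|G$ is disconnected and the contribution vanishes. Finally $\{i\}$ is a flat of $N$ because $M$ is loopless, and $N/i=(M/i)^+$.
\end{proof}

\begin{thm}\label{thm:omega}
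The map $\ch\colon\Omega\to\Lambda$ is an isomorphism. Thus $\Omega$ is the polynomial ring over $\Z$ on the classes $[P_1],[P_2],\dotsc$.
\end{thm}

\begin{proof}
Let $\Omega'$ be the subring generated by the $[P_a]$. By Lemma \ref{lem:ch} it maps isomorphically to $\Lambda$. So we have to show that $[M]\in\Omega'$ for every matroid $M$. We use induction on the rank $r$, and for fixed rank on the number $n$ of elements.

(1) If $r=1$, then $[M]=1$. If $r\ge2$ and $n\le r+1$, then $M$ is disconnected or a circuit. We may therefore assume that $r\geq2$ and $n\ge r+2$. We may also assume that $M$ has no coloops, since otherwise $[M]=0$.

(2) Let $i\in E$, and consider a term $[(M|F)^+][M/F]$ in Lemma \ref{lem:coext}. If $1\le\rk(F)\le r-2$, both matroids have rank less than $r$. If $\rk(F)=r-1$, then $[M/F]=1$. In this case $|F|\le n-2$ because $M$ has no coloops, so that $(M|F)^+$ has rank $r$ and fewer than $n$ elements. By induction all these terms lie in $\Omega'$, and
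\[[M]\equiv[(M/i)^+]\mod\Omega'.\]

(3) Give the new element of $(M/i)^+$ the name $i$. Then $(M/i)^+$ is a loopless matroid of rank $r$ on $E$. Its dual arises from $M^\ast$ by deleting $i$ and adding it back freely. This dual is loopless, because $M^\ast$ is loopless of rank $n-r>0$. So $(M/i)^+$ has no coloops, and we can repeat step (2).

We do this once for every element of $E$. In the dual of the resulting matroid, each element is free over the elements treated before it. Hence any $n-r$ elements are independent there, and the matroid is uniform. We conclude that
\[[M]\equiv[U_{r,n}]\mod\Omega'\]
for every matroid $M$ of rank $r$ on $n$ elements without loops and coloops.

(4) One such matroid is obtained from the circuit $U_{r,r+1}$ by adding $n-r-1$ parallel elements. Its class is $[P_{r-1}]\in\Omega'$. By (3) it follows that $[U_{r,n}]\in\Omega'$, and then that $[M]\in\Omega'$.
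\end{proof}

\section{Characteristic classes}\label{sec:char}

Let $A$ be an abelian group. Tropical cycles with weights in $A$ are defined by the usual balancing condition, tensored with $A$.

\begin{defi}\label{def:char}
A characteristic class of codimension $j$ on $d$-dimensional tropical manifolds assigns to every Bergman fan $\Sigma$ of dimension $d$ a fan cycle $z(\Sigma)$ of codimension $j$ in $\Sigma$ with weights in $A$. We require that $z$ is compatible with isomorphisms, and that $z(\Star_x\Sigma)=\Star_xz(\Sigma)$ for all $x\in\Sigma$.
\end{defi}

By a tropical manifold we mean a space glued from open subsets of Bergman fans by integral affine isomorphisms. The two conditions say that the cycles $z(\Sigma)$ glue to a cycle on each such space. Conversely, a rule which attaches a cycle to each tropical manifold and commutes with open embeddings gives such a $z$ by passing to germs.

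\begin{thm}\label{thm:char}
Let $0\le j<d$. Every characteristic class of codimension $j$ on $d$-dimensional tropical manifolds has the form $\sum_{|\mu|=j}a_\mu c_\mu$ with unique coefficients $a_\mu\in A$. Conversely, every such sum is a characteristic class.
\end{thm}

\begin{proof}
The converse is Lemma \ref{lem:chern}. Let $z$ be a characteristic class. If $\Sigma$ is invariant under translation by $\R x$, then $\Star_x\Sigma=\Sigma$. Hence $z(\Sigma)=\Star_xz(\Sigma)$ is invariant under $\R x$ as well. For a Bergman fan $\Sigma_0$ of dimension $j$ this implies
\[z(\Sigma_0\times\R^{d-j})=w(\Sigma_0)\cdot(\{0\}\times\R^{d-j})\]
with some $w(\Sigma_0)\in A$, which depends only on the isomorphism class of $\Sigma_0$. If $\Sigma_0$ is degenerate, this cycle is invariant under a space of dimension $d-j+1$, and so $w(\Sigma_0)=0$.

Now let $\Sigma$ be arbitrary, and choose a fan structure in which the support of $z(\Sigma)$ is a subfan. Taking the tangent cone at a relative interior point of a cone $\tau$ of codimension $j$, we see that $z(\Sigma)$ has weight $w(\Sigma_\tau)$ on $\tau$. Since $w$ vanishes on degenerate fans, this description is valid for every fan structure. In particular, $w$ determines $z$.

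Let $\Theta$ be a Bergman fan of dimension $j+1$. As $j<d$, we can form the cycle $z(\Theta\times\R^{d-j-1})$. It has weight $w(\Theta_\rho)$ on $\rho\times\R^{d-j-1}$, and its balancing condition reads $\sum_\rho w(\Theta_\rho)\otimes u_\rho=0$. Therefore $w$ respects both relations of Definition \ref{def:omega}, and it defines a homomorphism $\Omega_j\to A$.

By Theorem \ref{thm:omega} we have $w=\varphi\circ\ch$ for a unique homomorphism $\varphi\colon\Lambda_j\to A$. Equivalently, $w$ is the combination of Chern numbers with the unique coefficients $a_\mu=\varphi(m_\mu)$. The class $\sum_\mu a_\mu c_\mu$ has the same weight function as $z$, so the two classes agree.
\end{proof}

For $j=d$ there is no balancing condition, and any weight function $w$ vanishing on degenerate fans defines a class. The natural substitute is invariance of the total weight under deformation.

\begin{corollary}\label{cor:top}
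Let $w$ be an $A$-valued isomorphism invariant of $d$-dimensional Bergman fans which vanishes on degenerate fans. The following are equivalent.
\begin{enumerate}
\item For $d$-dimensional tropical linear spaces $L$, the sum $\sum_{x\in L}w(\Star_xL)$ depends only on the recession fan of $L$.
\item $w$ is a linear combination of Chern numbers.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Let $\Theta=B(N)$ have dimension $d+1$, and let $\ell=x_e-x_i$ for two non-parallel elements of $N$. The slices $L_\pm=\Theta\cap\{\ell=\pm1\}$ are transverse intersections of tropical linear spaces. So they are tropical linear spaces \cite{sp}, and both have the recession fan $\Theta\cdot\{\ell=0\}$. Their tangent cones are degenerate except possibly at the points $v_F$, where they are isomorphic to the fans $\Theta_\rho$. Hence $w$ respects relation (2) for $\ell$. For parallel $e$ and $i$ this relation is trivial. The forms $x_e-x_i$ generate all integral linear forms, so Theorem \ref{thm:omega} applies.

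Conversely, the non-degenerate tangent cones of $L$ are the Bergman fans of the connected matroids in the corresponding subdivision of a base polytope. Chern numbers are valuative and vanish on disconnected matroids. So their sum over these cells is the Chern number of the recession fan.
\end{proof}

\section{Valuative invariants}\label{sec:val}

A valuative invariant of the fan need not vanish on degenerate fans, so we expect more invariants than the Chern numbers. We first bound their number from above. The next lemma is a form of the known subdivision of lattice path matroids into snakes, see \cite{cr,kmr,fes}. We include the argument.

\begin{lemma}\label{lem:span}
A valuative function which vanishes on all circuit forests is zero.
\end{lemma}

\begin{proof}
Let $r$ be the rank and $n=|E|$. By \cite[Theorem 5.4]{df}, the indicator function of any base polytope is an integral combination of those of Schubert matroids. After a suitable ordering of $E$, the polytope of a Schubert matroid is cut out of the hypersimplex by integral bounds on the partial sums $x_1+\dots+x_k$. The indicator function of an interval with integral endpoints is an integral combination of those of unit intervals and of points.

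So it suffices to consider non-empty polytopes in which every partial sum is confined to a unit interval or a point. These are lattice polytopes, because interval matrices are totally unimodular. Their vertices are the $r$-sets $S$ with $|S\cap[k]|\in I_k$ for $0<k<n$, where $I_k$ consists of one integer or of two consecutive integers. We claim that these are the bases of a direct sum of loops and a circuit forest.

We may assume that all values in each $I_k$ are attained. If some $I_k$ is a single point, the set system is a direct sum of two smaller ones of the same kind. The case $n=1$ gives a loop or a coloop. So let $n\geq2$ and $|I_k|=2$ for all $k$. We show by induction that we get an iterated parallel connection of circuits, only one of which contains the last element. For $n=2$ it is $U_{1,2}$. For $n>2$ there are two cases.
\begin{itemize}
\item If $I_{n-2}=\{r-1,r\}$, we get the parallel extension, at the last element, of the matroid of rank $r$ on $[n-1]$ defined by $I_1,\dotsc,I_{n-2}$. This attaches the circuit $\{n-1,n\}$.
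\item If $I_{n-2}=\{r-2,r-1\}$, we get the series extension, at the last element, of the matroid of rank $r-1$ on $[n-1]$ defined by $I_1,\dotsc,I_{n-2}$. This adds $n$ to the circuit containing $n-1$.\qedhere
\end{itemize}
\end{proof}

Next we need a replacement for the degree which is independent of coordinates. Let $Z\in\cT(V)$, and choose a smooth projective toric variety $Y$ whose Chow ring contains $Z$. We put
\[\chi(Z)=\int_YZ\cdot\td(Y)\in\Q .\]
If $\pi\colon Y'\to Y$ comes from a smooth projective refinement, then $R\pi_\ast\mathcal O_{Y'}=\mathcal O_Y$, and Grothendieck--Riemann--Roch gives $\pi_\ast\td(Y')=\td(Y)$. Hence $\chi(Z)$ does not depend on $Y$. The function $\chi$ is additive, multiplicative on cartesian products, and equal to $1$ on every rational linear subspace. In particular, it is unchanged if the ambient space is enlarged, so it is invariant under isomorphisms.

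\begin{prop}\label{prop:X}
If $B(M)\cong B(M')$, then $X_M=X_{M'}$.
\end{prop}

\begin{proof}
For a Bergman fan $\Sigma$ of dimension $d$ put $T(\Sigma)=\sum_\mu\chi(c_\mu(\Sigma))\,m_\mu$. By Lemma \ref{lem:chern} this is an isomorphism invariant. Define a linear map $\psi\colon\Lambda_{\le d}\to\Lambda_{\le d}\otimes\Q$ by
\[\psi(H_\lambda)=T(\R^{d-|\lambda|}\times P_\lambda).\]
By Lemma \ref{lem:chern} and \eqref{eq:pants}, the right hand side is $h_\lambda$ plus terms of lower degree. Therefore $\psi$ is injective.

On any ground set, the functions $M\mapsto T(B(M))$ and $M\mapsto\psi(X_M)$ are valuative by Theorem \ref{thm:best}. They agree on circuit forests by Lemma \ref{lem:forest}, and hence everywhere by Lemma \ref{lem:span}. So $T(B(M))$ determines $X_M$.
\end{proof}

\begin{thm}\label{thm:val}
Let $f$ be an $A$-valued valuative function on the loopless matroids of rank $d+1$ on an $n$-element set. The following are equivalent.
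\begin{enumerate}
\item $f(M)$ depends only on the isomorphism class of $B(M)$.
\item $f$ takes the same value on any two circuit forests of the same type.
\item There are $a_\mu\in A$ with $f(M)=\sum_{|\mu|\le d}a_\mu\deg c_\mu(B(M))$ for all $M$.
\end{enumerate}
The values on the types can be prescribed arbitrarily. For $A=\Z$ these functions therefore form a free abelian group, whose rank is the number of partitions of size at most $d$ with at most $n-d-1$ parts.
\end{thm}

\begin{proof}
Lemma \ref{lem:forest} shows that (1) implies (2), and Proposition \ref{prop:X} shows that (3) implies (1). Suppose that a value $b_\lambda\in A$ is given for each type $\lambda$. Since the $H_\lambda$ form a basis, there is a homomorphism $\varphi\colon\Lambda_{\le d}\to A$ with $\varphi(H_\lambda)=b_\lambda$. The valuative function $M\mapsto\varphi(X_M)$ has the form (3) with $a_\mu=\varphi(m_\mu)$, and it takes the value $b_\lambda$ on forests of type $\lambda$. By Lemma \ref{lem:span} it is the only valuative function with these values. Hence (2) implies (3), and the last claims follow as well.
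\end{proof}

Condition (2) involves only graphic matroids and the elementary isomorphisms (B1). A valuative invariant which passes this test is thus preserved by every isomorphism of Bergman fans, whether or not the matroids are realizable.

\section{Flag numbers and hyperplane complements}\label{sec:flag}

For $S\subseteq\{1,\dotsc,d\}$, the flag number $f_S(M)$ counts the chains of flats whose set of ranks is $S$. Flag numbers are valuative \cite[Section 6]{fes}. We first show that they determine $X_M$ linearly.

We work in the Chow ring $A^\ast(M)$ of \cite{ahk}. It has a generator $x_F$ for each proper non-empty flat, represented by the piecewise linear function which is $1$ at $v_F$ and $0$ on the rays of the other flats. The hyperplane class restricts to $\alpha=\sum_{F\ni i}x_F$. Put $s_k=\sum_{\rk(F)=k}x_F$.

At a point $x=\sum_kt_kv_{F_k}$ in the cone of a complete flag, a basis of maximal weight has the weights $t_k+\dots+t_d$ for $1\le k\le d+1$. Theorem \ref{thm:best} therefore gives
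\begin{equation}\label{eq:roots}
\sum_j\gamma_j(M)=\prod_{k=1}^{d+1}(1-\alpha+s_k+\dots+s_d)\qquad\text{in }A^\ast(M).
\end{equation}
Such factorizations go back to \cite{best,rau}.

\begin{lemma}\label{lem:flag}
For fixed $d$, each $\deg c_\mu(B(M))$ is an integral linear combination of the flag numbers of $M$, with coefficients independent of $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:roots} it suffices to prove this for the degree of a monomial of degree $d$ in $\alpha,s_1,\dotsc,s_d$. We use induction on $d$. We have $\deg\alpha^d=1=f_\emptyset$, and every other monomial has the form $s_ku$.

For a flat $F$ of rank $k$, the degree of $x_Fu$ is the degree of the image of $u$ under the restriction map $A^\ast(M)\to A^\ast(M|F)\otimes A^\ast(M/F)$, see \cite[Section 2]{bhmpw}. This map sends $\alpha$ to $1\otimes\alpha$ and
\[
s_l\mapsto\begin{cases}s_l\otimes1&\text{if }l<k,\\
-\alpha\otimes1-1\otimes(s_1+\dots+s_{d-k}-\alpha)&\text{if }l=k,\\
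1\otimes s_{l-k}&\text{if }l>k.\end{cases}
\]
By induction, $\deg(x_Fu)$ is a universal combination of products $f_S(M|F)f_{S'}(M/F)$. The sum of such a product over all flats $F$ of rank $k$ is the flag number of $M$ for the set $S\cup\{k\}\cup(k+S')$.
\end{proof}

\begin{thm}\label{thm:flag}
Let $K$ be a field, and let $f=\sum_Sa_Sf_S$ with $a_S\in A$, viewed as a function on matroids of rank $d+1$. Then $f$ takes the same value on any two essential arrangements in $\mathbb P^d_K$ whose complements are isomorphic $K$-varieties if and only if $f$ is a linear combination of the functions $\deg c_\mu$ with $|\mu|\le d$.

The integer-valued functions of this kind form a free abelian group of rank $p(0)+\dots+p(d)$.
\end{thm}

\begin{proof}
Let $U$ be the complement of an essential arrangement with matroid $M$. The lattice $\mathcal O(U)^\times/K^\times$ is dual to $\Z^E/\Z\one$, and $B(M)$ is the tropicalization of $U$ in the corresponding torus \cite[Section 4.1]{ms}. Hence an isomorphism of complements induces an isomorphism of Bergman fans. By Proposition \ref{prop:X} it preserves all $\deg c_\mu$.

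Conversely, assume that $f$ depends only on the complement. A circuit forest is graphic, so its simplification is realizable over $K$. The projective complement of a parallel connection is the product of the two complements \cite{ef}, and for a direct sum there is an extra factor $\mathbb G_m$. Thus the complement for a forest of type $\lambda$ is the product of $\mathbb G_m^{d-|\lambda|}$ with the complements of $\lambda_i+2$ general hyperplanes in $\mathbb P^{\lambda_i}_K$. It follows that $f$ has a common value $b_\lambda$ on all forests of type $\lambda$, on all ground sets. Define $\varphi\colon\Lambda_{\le d}\to A$ by $\varphi(H_\lambda)=b_\lambda$. Lemmas \ref{lem:forest} and \ref{lem:span} give $f(M)=\varphi(X_M)$ for all $M$.

Finally, all $\deg c_\mu$ are combinations of flag numbers by Lemma \ref{lem:flag}. They are linearly independent because the $X_M$ generate $\Lambda_{\le d}$.
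\end{proof}

For $d=1,\dotsc,5$ the ranks are $2,4,7,12,19$. The first restriction on flag numbers occurs for $d=3$.

\begin{example}\label{ex:book}
Let $M$ be the graphic matroid of three triangles with a common edge, and let $M'$ be that of the cone over a path with four vertices. Both are circuit forests of type $(1,1,1)$. They share the values $f_1=7$, $f_2=15$ and $f_{12}=33$. The vector $(f_3,f_{13},f_{23},f_{123})$ equals $(11,39,42,90)$ for $M$ and $(10,38,40,88)$ for $M'$. By Theorem \ref{thm:flag} the invariant combinations of the eight flag numbers have rank seven. So a rational combination $\sum_Sa_Sf_S$ is an invariant of the complement if and only if
\[a_3+a_{13}+2a_{23}+2a_{123}=0 .\]
\end{example}

An isomorphism of complements need not map linear sections to linear sections. Nevertheless, it preserves their Chern numbers. Recall that a general hyperplane section corresponds to the truncation $\mathrm{tr}(M)$.

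\begin{corollary}
If $B(M)\cong B(M')$, then the truncations of $M$ and $M'$ to any positive rank have the same Chern numbers.
\end{corollary}

\begin{proof}
We have $B(\mathrm{tr}(M))=\alpha\cdot B(M)$, and $s_d$ restricts to zero on this fan. By \eqref{eq:roots}, the class $\sum_j\gamma_j(M)$ restricts to $(1-\alpha)\sum_j\gamma_j(\mathrm{tr}(M))$. Hence $X_{\mathrm{tr}(M)}$ is the part of degree at most $d-1$ of $X_M\cdot(1+h_1+h_2+\dotsb)$. The claim follows from Proposition \ref{prop:X} by iteration.
\end{proof}

The truncations need not have isomorphic fans. In Example \ref{ex:book}, the fan of $\mathrm{tr}(M)$ has four rays along which exactly three two-dimensional cones meet, while the fan of $\mathrm{tr}(M')$ has only three.

\end{document}
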